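\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of design switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Ihringer and Simoens that switching along two $(r,\lambda)$-designs produces cospectral graphs. The proof multiplies the hypothesis by a right inverse of one incidence matrix. It needs no counting argument and no case distinction.
\end{abstract}

\section{Introduction}

Which graphs can be recovered from their eigenvalues is a long-standing question, see \cite{DH}. To show that a graph cannot, one looks for a non-isomorphic graph with the same spectrum. A common source of such graphs is \emph{switching}, in which only the edges meeting a small set of vertices are changed. Well-known methods are those of Godsil and McKay \cite{GM}, Abiad and Haemers \cite{AH}, and Wang, Qiu and Hu \cite{WQH}. Ihringer and Simoens \cite{IS} found a single construction that accounts for many instances of these methods.

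Their construction starts from an \emph{$(r,\lambda)$-design}: a finite set of points with a list of subsets, called blocks, in which
\begin{itemize}
    \item each point lies on $r$ blocks, and
    \item any two distinct points lie together on $\lambda$ blocks.
\end{itemize}
Write $J$ for the all-one matrix of order $v$. We give a new proof of the following result.

\begin{theorem}[Design switching {\cite[Theorem~1]{IS}}]\label{thm:main}
    Let $\cD_1$ and $\cD_2$ be $(r,\lambda)$-designs on a common set of $v$ points, each with $b$ blocks. Assume that their incidence matrices obey $N_1^TN_1=N_2^TN_2$, and put
    \[R=\frac1{r-\lambda}\left(N_1N_2^T-\lambda J\right).\]
    Let $\Gamma$ be a graph whose vertices include the $v$ points. Let $C$ be the subgraph induced on the points, with adjacency matrix $A_C$, and assume that:
    \begin{enumerate}[(i)]
        \item $R^TA_CR$ is the adjacency matrix of a graph.
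        \item The neighbourhood in $C$ of each vertex outside $C$ is a block of $\cD_1$.
    \end{enumerate}
    Form $\Gamma'$ from $\Gamma$ as follows. Give $C$ the adjacency matrix $R^TA_CR$. Whenever a vertex outside $C$ has the $i$th block of $\cD_1$ as its neighbourhood in $C$, change that neighbourhood to the $i$th block of $\cD_2$. Then $\Gamma$ and $\Gamma'$ are $\RR$-cospectral.
\end{theorem}

\begin{remark}\label{remark:main}
    \begin{enumerate}[(1)]
        \item Blocks may be repeated and need not have equal size. If $\cD_2$ is $\cD_1$ with its blocks reordered, one obtains \cite[Corollary~3]{IS}.
        \item The definition of $R$ presupposes $r\neq\lambda$. For $v\geq2$ this means $r>\lambda\geq0$, so we may also divide by $r$. For $v=1$ we have $N_1=N_2$ and $\Gamma'=\Gamma$, so we assume $v\geq2$ from now on.
    \end{enumerate}
\end{remark}

The only earlier proof that we know of is the one in \cite[Section~3]{IS}. It has two separate parts. The first concludes that $R$ is regular and orthogonal from a lemma that involves a double count of block sizes; the matrix calculation is left to the reader. The second finds the image of a block under $R^T$ coordinate by coordinate, using another double count and two cases.

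We replace both parts by one observation: there is a matrix $X$ with $N_1X=R$ and $N_2X=I$. Multiplying the hypothesis by $X^T$ shows that $R^T$ maps blocks to blocks. Orthogonality and regularity then take one further multiplication each.

The ideas behind this are classical. Conjugation by a block diagonal orthogonal matrix is the method of Godsil and McKay \cite{GM}, and our last step is the same as in \cite{IS}. For a symmetric design, $X$ is the familiar inverse of the incidence matrix, cf.\ \cite[Chapter~8]{Ryser}. Two matrices with the same Gram matrix are known to differ by an orthogonal factor \cite[Section~7.3]{HJ}. Wang and Xu \cite{WX} obtain a regular orthogonal matrix from two walk matrices in this way, and Kim and Kirkland \cite{KK} study pairs of $01$-matrices with equal Gram matrices on both sides, of which $N_1,N_2$ is an example if $N_1\neq N_2$. Our contribution is to see that $R$ factors as $N_1X$ and to derive the theorem from that alone. None of the cited results is used in the proof.

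Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:main} contains the proof. In Section~\ref{sec:beyond} we note that the argument also applies to a switching method that does not come from designs.

\section{Preliminaries}\label{sec:prelim}

We write $I$ for an identity matrix, $O$ for a zero matrix, $J_n$ for the all-one matrix of order $n$ (so $J=J_v$), and $K$ for the $b\times v$ all-one matrix. A real square matrix $Q$ of order $n$ is \emph{orthogonal} if $Q^TQ=I$. It is moreover \emph{regular} if $Q^TJ_n=J_n$. Graphs on $n$ vertices with adjacency matrices $A$ and $A'$ are called \emph{$\RR$-cospectral} when, for each real $t$, the spectra of $A+tJ_n$ and $A'+tJ_n$ coincide.

The \emph{incidence matrix} of a list of $b$ blocks on $v$ points is the $v\times b$ matrix $N$ whose $i$th column is the characteristic vector of the $i$th block. In matrix form, the definition of an $(r,\lambda)$-design reads
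\begin{equation}\label{eq:design}
    NK=rJ\qquad\text{and}\qquad NN^T=(r-\lambda)I+\lambda J.
\end{equation}

\section{Proof of the main theorem}\label{sec:main}

\begin{lemma}\label{lemma:R}
    In the setting of Theorem~\ref{thm:main}, we have $R^TN_1=N_2$, $R^TR=I$ and $R^TJ=J$.
\end{lemma}
\begin{proof}
    Put $X=\frac1{r-\lambda}\left(N_2^T-\frac\lambda rK\right)$. By \eqref{eq:design}, $N_1X=R$ and $N_2X=I$. Hence
    \[R^TN_1=X^TN_1^TN_1=X^TN_2^TN_2=N_2.\]
    Multiplying $R^TN_1=N_2$ on the right by $X$ gives $R^TR=I$. Multiplying it on the right by $\frac1rK$ gives $R^TJ=J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    List the $n$ vertices of $\Gamma$ with those of $C$ first. Let $A$ be the adjacency matrix, and write
    \[
    A=\begin{pmatrix}A_C&V\\V^T&W\end{pmatrix},\quad
    Q=\begin{pmatrix}R&O\\O&I\end{pmatrix},\quad
    Q^TAQ=\begin{pmatrix}R^TA_CR&R^TV\\(R^TV)^T&W\end{pmatrix}.
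    \]
    By (ii), each column of $V$ is a column of $N_1$, and by Lemma~\ref{lemma:R}, $R^T$ sends it to the corresponding column of $N_2$. So $Q^TAQ$ is the adjacency matrix $A'$ of $\Gamma'$. The lemma also shows that $Q$ is orthogonal and regular, whence $Q^TJ_nQ=J_n$. Thus $A'+tJ_n=Q^{-1}(A+tJ_n)Q$ for all $t\in\RR$.
\end{proof}

\begin{remark}
    The supplements in \cite[Remark~2]{IS} can be read off from Lemma~\ref{lemma:R}. Let $\one$ be the all-one vector. The matrix $R^T$ fixes $0$ and $\one$, and $R^T(\one-\chi)=\one-R^T\chi$ for every $\chi$. So in (ii) one may also allow the empty set and the set of all points, which stay as they are, and complements of blocks, which go to the corresponding complements. Further, $R^TOR=O$ and $R^T(J-I)R=J-I$, so (i) holds whenever $C$ is edgeless or complete.
\end{remark}

\section{Switching methods without designs}\label{sec:beyond}

This section is not needed for Theorem~\ref{thm:main}. It records that a right inverse of $N_2$ can take the place of the design axioms.

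\begin{prop}\label{prop:general}
    Let $\cD_1$ and $\cD_2$ be arbitrary lists of $b$ blocks on the same $v$ points, with $N_1^TN_1=N_2^TN_2$. Suppose that $N_2X=I$ for some real matrix $X$, that is, $N_2$ has rank $v$. Then Theorem~\ref{thm:main} holds for $\cD_1$ and $\cD_2$ with $R=N_1X$.
\end{prop}
\begin{proof}
    The identities $R^TN_1=N_2$ and $R^TR=I$ follow as in Lemma~\ref{lemma:R}. The column sums of a $01$-matrix $N$ are the diagonal entries of $N^TN$, so $JN_1=JN_2$. Multiplying on the right by $X$ and transposing gives $R^TJ=J$. The proof of Theorem~\ref{thm:main} uses only these three identities.
\end{proof}

\begin{example}
    In \cite[Section~5]{IS}, a switching method on six vertices is shown to lie outside the scope of Theorem~\ref{thm:main}. Its admissible neighbourhoods are
    \[\emptyset,\quad\{1,2\},\quad\{1,3\},\quad\{1,4,5\},\quad\{1,4,6\},\quad\{1,5,6\}\]
    and their complements in $\{1,\dots,6\}$. The switching complements the six triples and fixes the other six sets. Let $\cD_1$ list these twelve sets and let $\cD_2$ list their images.

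    Two triples meet in as many points as their complements do, and each triple contains exactly half of each fixed set. Hence $N_1^TN_1=N_2^TN_2$. If $y\in\RR^6$ sums to zero on every block, then $y_2=y_3=-y_1$ and $y_4=y_5=y_6=-\frac12y_1$, and the block $\{2,3,4\}$ forces $y=0$. So $N_1$ and $N_2$ have rank $6$ and Proposition~\ref{prop:general} applies. As $R^TN_1=N_2$ determines $R$, the proposition returns the orthogonal matrix of that method.
\end{example}

\section{Conclusion}

The three properties of $R$ behind design switching all follow from $N_1^TN_1=N_2^TN_2$ by multiplication. The design axioms supply an explicit right inverse of $N_2$, and with it the closed formula for $R$. Any other right inverse of an incidence matrix serves equally well.

\end{document}
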